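\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Causal Coordination Coding for Witsenhausen Counterexample:\\ A Short Proof by Exact Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In decentralized control, one action may have to both steer a state and inform another agent. For the vector-valued Witsenhausen counterexample with causal encoder and noncausal decoder, Zhao, Oechtering and Le Treust characterized the resulting power-estimation cost region by a single-letter expression. We give a short, self-contained proof of their theorem. Our encoder samples from a Poisson codebook, so that the controlled process is exactly i.i.d. One error event per block remains, and both costs follow from the law of large numbers. The argument has no coding rate, typical set, covering lemma or packing lemma. In the converse, our choice of auxiliary variables makes the decoder's Markov chain automatic. We also show that the single-letter region is closed, so that the characterization holds at its boundary points.
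\end{abstract}

\section{Introduction}

When the decision-makers (DMs) of a control system observe different data, their actions also serve as signals. The standard example is due to Witsenhausen \cite{witsenhausen}. A first DM sees $X_0\sim\mathcal N(0,Q)$ and chooses an action $U_1$, which produces
\begin{equation}
X_1=X_0+U_1,\qquad Y_1=X_1+Z_1, \label{eq:channel}
\end{equation}
where $Z_1\sim\mathcal N(0,N)$ is independent noise and $Q,N>0$. A second DM sees $Y_1$ and forms an estimate $U_2$ of $X_1$. The power cost $\E[U_1^2]$ is traded against the estimation cost $\E[(X_1-U_2)^2]$.

The vector-valued version of Grover and Sahai \cite{grover} opens this problem to block coding. Le Treust and Oechtering \cite{causaldecoder} treated the case of a causal decoder by means of coordination coding \cite{coordination}. Zhao, Oechtering and Le Treust \cite[Theorem II.3]{source} then determined the cost region for a causal encoder and a noncausal decoder. Their theorem is the subject of this paper.

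On finite alphabets, the corresponding problems were solved by Choudhuri, Kim and Mitra \cite{ckm} and by Cuff and Schieler \cite{hybrid}; see also \cite{twosided,leakage,markov}. The proof in \cite{source} carries the block-Markov typicality scheme of this literature over to the Gaussian model. To handle general alphabets and unbounded costs, it uses weak typicality for mixed discrete-continuous variables, a modified typical set, and covering and packing lemmas. It then quantizes the decoder's output and bounds the costs through uniform integrability and a technique of Wyner \cite{wyner}.

A different approach to coding theorems starts from the Poisson functional representation of Li and El Gamal \cite{sfrl}. Li and Anantharam \cite{pml} showed that a single inequality, their Poisson matching lemma, can replace both covering and packing. Liu and Li \cite{networks} extended this method to acyclic networks with finite alphabets.

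\subsection{Our Contribution}

We prove the theorem of \cite{source} in full, for deterministic designs of every sufficiently large length.

The main simplification is in the achievability proof. At the end of each block, our encoder makes one draw from a Poisson codebook. The draw supplies a description of the block just ended and a codeword for the next one. It cannot fail, and on average over the codebooks the whole controlled process is \emph{exactly} i.i.d.\ with the target distribution. There is therefore no encoding error, and we never condition on the success of earlier blocks. The error probability and both costs are handled by the law of large numbers (LLN). Clipping the estimate and one Cauchy--Schwarz inequality account for decoding errors.

In the converse, we place the past noise in the first auxiliary variable. The decoder's action is then a function of the auxiliary variables and the current output, which removes the need for the Markov chain lemma of \cite[App.~B]{source}.

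We also supply two steps at the boundary of the region. When the information constraint is tight, \cite{source} approximates by strictly feasible distributions without constructing them; we obtain them by adding a small dither. The converse in \cite{source} yields one distribution for each tolerance $\varepsilon$, whereas the theorem asserts one distribution with the exact costs; we obtain it by compactness.

Several ingredients are borrowed. Tying the description of one block to the codeword of the next is the block-Markov structure of \cite{ckm,twosided,source}. Lemma~\ref{lem:pml} is due to \cite{sfrl,pml}, and we include its short proof. Each stage of our scheme combines ideas from the joint source-channel code and the Wyner--Ziv code of \cite{pml}. The use of the Csisz\'ar sum identity follows \cite{ckm,source}, and auxiliary variables that determine the past outputs appear in \cite{feedback,markov} and in the feedback converse of \cite{source}.

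Section~\ref{sec:model} states the model and the theorem. Section~\ref{sec:test} restates the single-letter conditions in a more convenient form, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendices.

\section{System Model}\label{sec:model}

Random variables (RVs) take values in standard Borel spaces, functions are measurable, and logarithms are natural. We write $\cP$ for distributions, $X_0^t=(X_{0,1},\dots,X_{0,t})$, and $Y_{1,t+1}^n=(Y_{1,t+1},\dots,Y_{1,n})$. The source symbols $X_{0,t}\sim\mathcal N(0,Q)$ and noise symbols $Z_{1,t}\sim\mathcal N(0,N)$ are all independent, and \eqref{eq:channel} holds at each time $t$.

\begin{definition}
A control design of length $n$ specifies each $U_{1,t}\in\mathbb R$ as a function of $X_0^t$, and $U_2^n\in\mathbb R^n$ as a function of $Y_1^n$. Its empirical costs are
\[
c_P=\frac1n\sum_{t=1}^nU_{1,t}^2,\qquad c_S=\frac1n\sum_{t=1}^n(X_{1,t}-U_{2,t})^2.
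\]
\end{definition}

\begin{definition}
The region $\mathcal R$ consists of the pairs $(P,S)\in\mathbb R^2$ such that, for every $\varepsilon>0$ and all sufficiently large $n$, some control design of length $n$ satisfies
\begin{equation}
\E\big[|c_P-P|+|c_S-S|\big]\le\varepsilon. \label{eq:achievable}
\end{equation}
\end{definition}

\begin{theorem}[Zhao, Oechtering and Le Treust \cite{source}]\label{thm:main}
A pair $(P,S)\in\mathbb R^2$ lies in $\mathcal R$ if and only if some distribution of the form
\begin{equation}
\cP_{X_0}\cP_{W_1}\cP_{W_2|X_0,W_1}\cP_{U_1|X_0,W_1}\cP_{X_1,Y_1|X_0,U_1}\cP_{U_2|W_1,W_2,Y_1} \label{eq:factor}
\end{equation}
satisfies
\begin{gather}
I(W_1,W_2;Y_1)-I(W_2;X_0|W_1)\ge0, \label{eq:info}\\
P=\E[U_1^2],\qquad S=\E[(X_1-U_2)^2]. \label{eq:costs}
\end{gather}
Here $\cP_{X_0}=\mathcal N(0,Q)$, the kernel $\cP_{X_1,Y_1|X_0,U_1}$ is given by \eqref{eq:channel}, and $W_1,W_2$ are auxiliary RVs.
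\end{theorem}

Appendix~\ref{app:ach} proves the ``if'' part and Appendix~\ref{app:conv} the ``only if'' part.

\begin{remark}\label{rem:R}
The region $\mathcal R$ is closed, by the triangle inequality in \eqref{eq:achievable}. It does not grow if the DMs share randomness that is independent of the source and noise. Indeed, if \eqref{eq:achievable} holds on average over this randomness, then by Fubini's theorem it holds for some fixed value of it.
\end{remark}

\section{Single-Letter Test Systems}\label{sec:test}

The factorization \eqref{eq:factor} makes $U_1$ and $W_2$ conditionally independent given $(X_0,W_1)$. Such a property can be lost in a weak limit \cite{saldi}. We therefore drop it, and instead charge $W_2$ for what it reveals about $U_1$. From now on,
\[
X=(X_0,U_1),\qquad W=(W_1,W_2).
\]

\begin{definition}
A \emph{test system} consists of RVs $(X,W)$ and a real-valued function $g$, where $X_0\sim\mathcal N(0,Q)$ is independent of $W_1$. We take $Z_1\sim\mathcal N(0,N)$ independent of $(X,W)$, define $X_1,Y_1$ by \eqref{eq:channel}, and set $U_2=g(W,Y_1)$. The costs \eqref{eq:costs} are required to be finite. The \emph{slack} of the system is
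\begin{equation}
\Delta=I(W;Y_1)-I(W_2;X|W_1). \label{eq:slack}
\end{equation}
The system is \emph{admissible} if $\Delta\ge0$. It is \emph{reduced} if $U_1=f(X_0,W_1)$ for some function $f$ and $W_2$ is independent of $W_1$.
\end{definition}

The slack is well defined, since
\begin{equation}
I(W;Y_1)\le I(X_1;Y_1)\le\tfrac12\log\big(1+\E[X_1^2]/N\big)<\infty. \label{eq:finite}
\end{equation}
The next two lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:reduce}
(i) For every test system there is a reduced one with the same costs and no smaller slack.

(ii) A pair $(P,S)$ satisfies \eqref{eq:factor}--\eqref{eq:costs} for some distribution if and only if it is the cost pair of an admissible test system.
\end{lemma}

\begin{lemma}\label{lem:dither}
Suppose that an admissible test system has costs $(P,S)$, and let $a,a'\ge0$. Then there is an admissible test system with costs $(P+a^2,S+a'^2)$, whose slack is positive if $a>0$.
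\end{lemma}

Lemma~\ref{lem:dither} serves both directions. It makes the information constraint strict in the achievability proof, and it turns cost inequalities into equalities in the converse.

\section{Conclusion}\label{sec:conclusion}

We have reproved the cost region of \cite{source} with a causal encoder that reproduces the target distribution exactly. As a result, the coding argument is the same for discrete, continuous and mixed auxiliary RVs, and the information constraint enters it only as the mean of one log-likelihood ratio. The converse shows in addition that every boundary point of the region is attained by a single-letter distribution.

\appendices

\section{Achievability Proof of Theorem \ref{thm:main}}\label{app:ach}

Let $\rho$ be a probability measure on a space $\mathcal V$. A \emph{Poisson codebook} over $\rho$ is a Poisson process $\Pi$ on $\mathcal V\times(0,\infty)$ with intensity $\rho(dv)\,d\tau$. We use two textbook properties. A set of intensity $s$ contains no point with probability $e^{-s}$. For $F\ge0$, Mecke's formula \cite[Ch.~4]{lastpenrose} states that
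\begin{equation}
\E\sum_{(v,\tau)\in\Pi}F\big(v,\tau,\Pi\setminus\{(v,\tau)\}\big)=\int_{\mathcal V}\int_0^\infty\E[F(v,\tau,\Pi)]\,d\tau\,\rho(dv). \label{eq:mecke}
\end{equation}

Let $p$ be a probability density with respect to $\rho$. A point $(v,\tau)\in\Pi$ with $p(v)>0$ \emph{wins for} $p$ if its score $p(v)/\tau$ is strictly larger than that of every other point. We then write $\Pi[p]=v$. If no point wins, $\Pi[p]$ takes a fixed default value.

\begin{lemma}[Poisson matching \cite{sfrl,pml}]\label{lem:pml}
The RV $V=\Pi[p]$ has density $p$. For every jointly measurable family $(q_v)_{v\in\mathcal V}$ of probability densities with respect to $\rho$,
\[
\Prob\big(\Pi[q_V]\ne V\big)\le\E\left[\frac{p(V)}{p(V)+q_V(V)}\right].
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:pml}]
A point $(v,\tau)$ with $p(v)>0$ wins for $p$ exactly when no other point lies in $\{(v',\tau'):\tau'\le\tau p(v')/p(v)\}$. This set has intensity $\tau/p(v)$. At most one point wins, so by \eqref{eq:mecke} the probability that there is a winner with $v\in\mathcal A$ is
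\[
\int_{\mathcal A\cap\{p>0\}}\int_0^\infty e^{-\tau/p(v)}\,d\tau\,\rho(dv)=\int_{\mathcal A}p\,d\rho.
\]
Thus a winner exists almost surely, and $V$ has density $p$.

If also $q_v(v)>0$, the point wins for both $p$ and $q_v$ when no other point lies in the union of two such sets. The union has intensity at most $\tau/p(v)+\tau/q_v(v)$. Integrating over the $v$ with $p(v)q_v(v)>0$ gives
\[
\Prob\big(\Pi[q_V]=V\big)\ge\int\!\!\int_0^\infty e^{-\tau/p(v)-\tau/q_v(v)}\,d\tau\,\rho(dv)
=\E\left[\frac{q_V(V)}{p(V)+q_V(V)}\right].\qedhere
\]
\end{proof}

\textit{Choice of the test system:} By Lemma~\ref{lem:reduce}(ii), we must show that the costs $(P,S)$ of an admissible test system lie in $\mathcal R$. As $\mathcal R$ is closed, Lemmas~\ref{lem:dither} and \ref{lem:reduce}(i) let us assume that $\Delta>0$ and that the system is reduced. We may also assume $|g|\le L$ for a constant $L$. Indeed, clipping $g$ to $[-L,L]$ affects only the estimation cost, which tends to $S$ as $L\to\infty$ by dominated convergence.

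Since $W_1$ and $W_2$ are independent, $I(W_2;X_0,W_1)=I(W_2;X_0|W_1)$ and $I(W_2;Y_1,W_1)=I(W_2;Y_1|W_1)$. These two quantities and $I(W_1;Y_1)$ are finite, by \eqref{eq:finite} and $\Delta>0$. Hence there are jointly measurable conditional probability densities
\[
\alpha=\frac{d\cP_{W_2|X_0,W_1}}{d\cP_{W_2}},\qquad
\beta=\frac{d\cP_{W_2|Y_1,W_1}}{d\cP_{W_2}},\qquad
\gamma=\frac{d\cP_{W_1|Y_1}}{d\cP_{W_1}}.
\]
Their logarithms, evaluated at the RVs of the test system, are integrable, and
\begin{equation}
\E[\log\beta+\log\gamma-\log\alpha]=I(W_2;Y_1|W_1)+I(W_1;Y_1)-I(W_2;X_0|W_1)=\Delta. \label{eq:drift}
\end{equation}
On vectors, $\alpha,\beta,\gamma$ denote products over the coordinates.

\textit{Random codebook generation:} Fix an integer $B\ge2$. For $n\ge B$, cut time into blocks of length $k=\lfloor n/B\rfloor$. A bold letter with subscript $b$ denotes the $b$th block of a sequence. We define the source, noise and encoder for all $t\ge1$, although only the times $t\le n$ are used. The DMs share a word $\mathbf W_{1,1}\sim\cP_{W_1}^{\otimes k}$ and Poisson codebooks $\Pi_1,\Pi_2,\dots$ over $\rho=\cP_{W_2}^{\otimes k}\otimes\cP_{W_1}^{\otimes k}$, all independent.

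\textit{Encoding function:} During block $b$, the encoder knows $\mathbf W_{1,b}$ and plays $U_{1,t}=f(X_{0,t},W_{1,t})$. When the block is over, it sets
\begin{equation}
(\mathbf W_{2,b},\mathbf W_{1,b+1})=\Pi_b[p_b],\qquad
p_b(\mathbf w_2,\mathbf w_1)=\alpha(\mathbf w_2|\mathbf X_{0,b},\mathbf W_{1,b}). \label{eq:enc}
\end{equation}
This rule is causal.

Let $\mathcal F_b$ be generated by the entire source and noise sequences, $\mathbf W_{1,1}$, and $\Pi_1,\dots,\Pi_{b-1}$. It determines $p_b$ and is independent of $\Pi_b$. By Lemma~\ref{lem:pml}, the pair \eqref{eq:enc} has the conditional distribution
\[
\cP_{W_2|X_0,W_1}^{\otimes k}(\,\cdot\,|\mathbf X_{0,b},\mathbf W_{1,b})\otimes\cP_{W_1}^{\otimes k}
\]
given $\mathcal F_b$. In particular, $\mathbf W_{1,b+1}$ is an i.i.d.\ word independent of $(\mathcal F_b,\mathbf W_{2,b})$. Writing $W_t=(W_{1,t},W_{2,t})$, we obtain by induction on $b$ that
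\begin{equation}
(X_{0,t},W_t,U_{1,t},X_{1,t},Y_{1,t})_{t\ge1}\ \text{ is i.i.d.\ with the distribution of the test system.} \label{eq:iid}
\end{equation}

\textit{Decoding function:} Starting from $\hat{\mathbf W}_{1,1}=\mathbf W_{1,1}$, the decoder computes, for $b=1,\dots,B-1$,
\begin{equation}
(\hat{\mathbf W}_{2,b},\hat{\mathbf W}_{1,b+1})=\Pi_b[\hat q_b],\qquad
\hat q_b(\mathbf w_2,\mathbf w_1)=\beta(\mathbf w_2|\mathbf Y_{1,b},\hat{\mathbf W}_{1,b})\,\gamma(\mathbf w_1|\mathbf Y_{1,b+1}). \label{eq:dec}
\end{equation}
This uses only outputs up to time $Bk\le n$. It plays $U_{2,t}=g(\hat W_t,Y_{1,t})$ for $t\le(B-1)k$, and $U_{2,t}=0$ afterwards.

\textit{Error analysis per block:} Let $q_b$ be the density in \eqref{eq:dec} with the true word $\mathbf W_{1,b}$ in place of $\hat{\mathbf W}_{1,b}$, and let $\mathcal E_b=\{\Pi_b[q_b]\ne\Pi_b[p_b]\}$. If none of $\mathcal E_1,\dots,\mathcal E_{B-1}$ occurs, then by induction $\hat W_t=W_t$ for all $t\le(B-1)k$.

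Given $\mathcal F_b$, the words $\mathbf W_{1,b}$ and $\mathbf Y_{1,b}$ are fixed, and $\mathbf Y_{1,b+1}$ is a function of $\mathbf W_{1,b+1}$. So $q_b$ depends on $\Pi_b$ only through $V=\Pi_b[p_b]$, as Lemma~\ref{lem:pml} requires. Applying the lemma given $\mathcal F_b$ and averaging, we get
\[
\Prob(\mathcal E_b)\le\delta_k:=\E\left[\frac1{1+e^{\Lambda}}\right],\qquad
\Lambda=\log\frac{\beta(\mathbf W_{2,b}|\mathbf Y_{1,b},\mathbf W_{1,b})\,\gamma(\mathbf W_{1,b+1}|\mathbf Y_{1,b+1})}{\alpha(\mathbf W_{2,b}|\mathbf X_{0,b},\mathbf W_{1,b})}.
\]
By \eqref{eq:drift} and \eqref{eq:iid}, $\Lambda$ is a sum of $k$ i.i.d.\ terms of mean $\Delta>0$, whose distribution depends on neither $b$ nor $k$. The LLN gives $\delta_k\to0$. The expected fraction of times $t\le n$ at which $U_{2,t}\ne g(W_t,Y_{1,t})$ is therefore at most
\[
\eta_n:=B\delta_k+1-\frac{(B-1)k}{n}\ \xrightarrow[n\to\infty]{}\ \frac1B.
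\]

\textit{Witsenhausen costs analysis:} Let $c_S^*=\frac1n\sum_{t\le n}(X_{1,t}-g(W_t,Y_{1,t}))^2$. By \eqref{eq:iid} and the LLN in $L^1$,
\[
\E|c_P-P|\to0,\qquad\E|c_S^*-S|\to0.
\]
For $u,u'\in[-L,L]$ we have $|(x-u)^2-(x-u')^2|\le4L(|x|+L)\mathbf 1_{\{u\ne u'\}}$. The Cauchy--Schwarz inequality thus gives
\[
\E|c_S-c_S^*|\le K\sqrt{\eta_n},\qquad K=4L\sqrt{\E[(|X_1|+L)^2]}.
\]
Given $\varepsilon>0$, choose $B>K^2/\varepsilon^2$. Then \eqref{eq:achievable} holds for all large $n$. By Remark~\ref{rem:R} the shared randomness can be fixed, so $(P,S)\in\mathcal R$. \hfill\qedsymbol

\section{Converse Proof of Theorem \ref{thm:main}}\label{app:conv}

Take a control design of length $n$ with finite expected costs. Let $A_t=(X_{0,t},Z_{1,t})$, and let $T$ be uniform on $\{1,\dots,n\}$ and independent of $A^n$. Let $X_0,U_1,X_1,Z_1,Y_1,U_2$ be the symbols at time $T$, and put
\[
W_1=(T,A^{T-1}),\qquad W_2=Y_{1,T+1}^n.
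\]
This is a test system with costs $(\E c_P,\E c_S)$, for three reasons.
\begin{itemize}
\item $X_0$ is independent of $W_1$, because the $A_t$ are i.i.d.
\item $Z_1$ is independent of $(X,W)$. Given $T=t$, the pair $(X,W)$ is a function of the source and of the noise at times other than $t$.
\item $U_2$ is a function of $(W,Y_1)$, because $A^{t-1}$ determines $Y_1^{t-1}$ by causality.
\end{itemize}
The system is admissible, since
\begin{align*}
nI(W_2;X|W_1)&\stackrel{\text{(a)}}{\le}\sum_{s=1}^nI(A_s;Y_{1,s+1}^n|A^{s-1})
\stackrel{\text{(b)}}{=}\sum_{t=1}^nI(A^{t-1};Y_{1,t}|Y_{1,t+1}^n)\\
&\le\sum_{t=1}^nI(A^{t-1},Y_{1,t+1}^n;Y_{1,t})=nI(W;Y_1|T)\le nI(W;Y_1).
\end{align*}
Here (a) holds because $A^s$ determines $(X_{0,s},U_{1,s})$. Step (b) is the Csisz\'ar sum identity: by the chain rule, both sides equal $\sum_{s<t}I(A_s;Y_{1,t}|A^{s-1},Y_{1,t+1}^n)$.

By \eqref{eq:achievable}, every $(P,S)\in\mathcal R$ is thus a limit of cost pairs of admissible test systems. The following lemma and Lemma~\ref{lem:reduce}(ii) complete the converse.

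\begin{lemma}\label{lem:closed}
The set of cost pairs of admissible test systems is closed.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:closed}}

As in the usual cardinality bounds \cite[App.~C]{nit}, we represent each auxiliary RV by the conditional distribution that it induces. The Gaussian noise provides the continuity that we need, as in the work of Wu and Verd\'u \cite{wuverdu}. We use three standard facts about Polish spaces.
\begin{itemize}
\item A tight sequence of distributions has a weakly convergent subsequence \cite{billingsley}.
\item Relative entropy $D(\cdot\|\cdot)$ is jointly lower semicontinuous for weak convergence \cite{posner}.
\item If distributions with expectation operators $\E_j$ converge weakly to one with expectation operator $\E$, then by the portmanteau theorem \cite{billingsley}
\begin{equation}
\E[F]\le\liminf_j\E_j[F]\quad\text{for every lower semicontinuous }F\ge0. \label{eq:fatou}
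\end{equation}
\end{itemize}

\textit{The limit system:} Consider admissible test systems with costs $(P_j,S_j)\to(P,S)$, and let $\E_j$ and $I_j$ refer to the $j$th one. In each of them define
\[
\mu=\cP_{X|W_1}(\,\cdot\,|W_1),\qquad\nu=\cP_{X|W}(\,\cdot\,|W).
\]
These are RVs in the Polish space $\mathcal M$ of probability measures on $\mathbb R^2$, with the weak topology. The mean second moment of each is $\E_j\|X\|^2=Q+P_j$, which is bounded in $j$. The sets $\{\lambda\in\mathcal M:\int\|x\|^2d\lambda\le c\}$ are tight and closed, hence compact. By Markov's inequality, the distributions of $(X,Z_1,\mu,\nu)$ are therefore tight. Pass to a weakly convergent subsequence, and in the limit set $W_1=\mu$ and $W_2=\nu$.

Weak limits preserve independence, so $X_0$ is independent of $W_1$, and $Z_1$ of $(X,W)$. For bounded continuous $\chi,\psi_1,\psi_2$, the identities
\[
\E_j\Big[\Big(\chi(X)-\int\chi\,d\mu\Big)\psi_1(\mu)\Big]=0,\qquad
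\E_j\Big[\Big(\chi(X)-\int\chi\,d\nu\Big)\psi_2(\mu,\nu)\Big]=0
\]
pass to the limit. Hence $\mu$ and $\nu$ are still the conditional distributions of $X$ given $W_1$ and given $W$.

\textit{Costs:} Let $\phi$ be the density of $\mathcal N(0,N)$. For $\lambda\in\mathcal M$, and with $x_1=x_0+u_1$, define
\[
p_\lambda(y)=\int\phi(y-x_1)\,d\lambda,\qquad
m_\lambda(y)=y-\frac{1}{p_\lambda(y)}\int(y-x_1)\phi(y-x_1)\,d\lambda.
\]
Both functions are continuous in $(\lambda,y)$, because $\phi(z)$ and $z\phi(z)$ are bounded and Lipschitz, and $p_\lambda>0$. In every system, $p_\nu$ is the density of $Y_1$ given $W$, and $m_\nu(Y_1)$ is the conditional mean of $X_1$ given $(W,Y_1)$. In the limit system we take $U_2=m_\nu(Y_1)$. The conditional mean minimizes the squared error, so \eqref{eq:fatou} gives
\begin{equation}
\E[U_1^2]\le P,\qquad\E[(X_1-U_2)^2]\le\liminf_j\E_j[(X_1-m_\nu(Y_1))^2]\le S. \label{eq:limitcosts}
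\end{equation}

\textit{Information constraint:} In every system, $I(W_2;X|W_1)$ is the mean of $D(\nu\|\mu)$. By \eqref{eq:fatou} and admissibility,
\begin{equation}
I(W_2;X|W_1)\le\liminf_jI_j(W_2;X|W_1)\le\limsup_jI_j(W;Y_1). \label{eq:lsc}
\end{equation}
Let $\bar p$ be the density of $Y_1$ in the limit system. For $\theta\in(0,1)$, put
\[
r(y)=(1-\theta)\bar p(y)+\tfrac\theta2e^{-|y|},\qquad\ell=\log\frac{p_\nu(Y_1)}{r(Y_1)}.
\]
Then $\ell$ is a continuous function of $(\nu,Y_1)$, and $\ell\le C+|Y_1|$ for a constant $C=C(\theta,N)$. Therefore
\[
\limsup_jI_j(W;Y_1)\stackrel{\text{(c)}}{\le}\limsup_j\E_j[\ell]\stackrel{\text{(d)}}{\le}\E[\ell]\stackrel{\text{(e)}}{\le}I(W;Y_1)-\log(1-\theta),
\]
where
\begin{itemize}
\item (c) holds because $\E_j[\ell]-I_j(W;Y_1)$ is the relative entropy of the $j$th distribution of $Y_1$ with respect to the probability density $r$;
\item (d) is \eqref{eq:fatou} for $F=C+|Y_1|-\ell$, together with $\E_j|Y_1|\to\E|Y_1|$, which holds because the second moments are bounded;
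\item (e) follows from $r\ge(1-\theta)\bar p$.
\end{itemize}
Letting $\theta\to0$ and using \eqref{eq:lsc}, we find that the limit system is admissible. By \eqref{eq:limitcosts} and Lemma~\ref{lem:dither}, some admissible test system has costs exactly $(P,S)$. \hfill\qedsymbol

\section{Proofs of Lemmas \ref{lem:reduce} and \ref{lem:dither}}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
The output of any probability kernel can be generated as a function of its input and an independent uniform RV on $[0,1]$ \cite[Lemma~3.22]{kallenberg}. We call this uniform RV a seed.

(i) We first move the randomness of $U_1$ into $W_1$, as in a Shannon strategy \cite{shannon}. Draw $(X_0,W_1)$ and a seed $\xi$, generate $U_1=f(X_0,W_1,\xi)$, and draw $W_2$ from $\cP_{W_2|X,W_1}$. Replace $W_1$ by $(W_1,\xi)$, which is still independent of $X_0$. The costs are unchanged, and the first term of \eqref{eq:slack} does not decrease. The second does not increase, since
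\[
I(W_2;X|W_1,\xi)\le I(W_2;X,\xi|W_1)=I(W_2;X|W_1).
\]

Now generate the new system in a different order. Draw $W_1$ and a seed $\xi'$, generate $W_2=h(W_1,\xi')$, and draw $X$ from $\cP_{X|W}$. Replace $W_2$ by $\xi'$, and compose $g$ with $h$ so that $U_2$ is unchanged. The old $W$ is a function of $(W_1,\xi')$, and $(X,Y_1)$ is independent of $\xi'$ given the old $W$. Hence neither term of \eqref{eq:slack} changes, and the system is now reduced.

(ii) A reduced system factorizes as in \eqref{eq:factor}, and under \eqref{eq:factor} we have $I(W_2;X|W_1)=I(W_2;X_0|W_1)$. With (i), this proves the ``if'' part. Conversely, given a distribution satisfying \eqref{eq:factor}--\eqref{eq:costs}, generate $U_2$ from $(W,Y_1)$ and a seed independent of $(X,W,Z_1)$. Appending this seed to $W_1$ changes neither information term, and gives an admissible test system with the same costs.
\end{proof}

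\begin{proof}[Proof of Lemma \ref{lem:dither}]
Let $G\sim\mathcal N(0,1)$ be independent of the system, and set
\[
W_1'=(W_1,G),\qquad W_2'=W_2,\qquad U_1'=U_1+aG,\qquad U_2'=U_2+(a+a')G.
\]
Then $X_1'=X_1+aG$ and $Y_1'=Y_1+aG$. So $U_2'$ is a function of $(W',Y_1')$, and the new costs are $(P+a^2,S+a'^2)$. The second term of \eqref{eq:slack} is unchanged, while
\[
I(W';Y_1')=I(G;Y_1')+I(W;Y_1'|G)=I(G;Y_1')+I(W;Y_1).
\]
The slack thus grows by $I(G;Y_1')$. This is positive for $a>0$, because $G$ and $Y_1'$ have covariance $a$.
\end{proof}

\end{document}
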